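\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[part]
\newtheorem{Lemma}{Lemma}[part]
\newtheorem{Prop}{Proposition}[part]
\newtheorem{Def}{Definition}

\title[Mixed solutions, a supergradient approach]{Mixed solutions in mean field games of optimal stopping, a supergradient approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bertucci's theorem on the existence and uniqueness of mixed solutions in mean field games of optimal stopping. It covers the stationary problem, the time dependent problem with an exit cost depending on the density, and the problem with continuous control. The total cost of the players is a concave function of the running cost, and the densities of mixed solutions are its supergradients. Existence then follows from one application of Kakutani's theorem, without penalizing the system or solving any Fokker-Planck equation.
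\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General introduction}
This paper gives a new proof of the main result of Bertucci \cite{B} on mean field games (MFG) of optimal stopping.

MFG go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Games in which each player chooses when to leave were studied by probabilistic means in \cite{CDL,N}. In \cite{B} they are described by an obstacle problem for the value function $u$, coupled with a Fokker-Planck inequality for the density $m$ of the remaining players. Equilibria in pure strategies may fail to exist, which leads to the notion of mixed solution. The main result of \cite{B} says that a mixed solution exists when the coupling is continuous, and is unique when the coupling is strictly monotone. It is stated for three systems (Theorems 1.6, 1.7, 2.1, 2.2, 3.1 and 3.2 of the arXiv version).

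Let us recall how existence has been obtained so far. In \cite{B} both equations are penalized, the penalized system is solved by a fixed point theorem, and the penalization is then removed. Bouveret, Dumitrescu and Tankov \cite{BDT} pointed out that this last step needs more than weak convergence of the densities. Luo, Shen, Tong and Zhou \cite{LSTZ} supplied the missing compactness for the time dependent problem without control. Under other assumptions on the costs, equilibria have also been built by linear programming over occupation measures \cite{BDT,DLT} and through reflected forward-backward stochastic equations \cite{CDD}. A further argument is then needed to relate these equilibria to mixed solutions.

We work only with the obstacle problem. Freeze the running cost, call it $g$, and let $\Phi(g)$ be the total cost paid by the players. The function $\Phi$ is concave, and we show that the whole MFG system is equivalent to the inclusion
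\[
m\in\partial\Phi(f(m)),
\]
where $f$ is the coupling and $\partial\Phi$ is the superdifferential. Best responses thus exist by the Hahn-Banach theorem. They are stable under limits because $\Phi$ is continuous, and their regularity is the dual form of the energy estimate for the obstacle problem. The same argument solves the three systems.

Several ingredients are borrowed. Differentiating an optimal value to recover the optimizer is the classical envelope principle \cite{Da}, and $\Phi$ can be seen as the value of the dual of the linear program of \cite{BDT}. Concavity and generalized derivatives of solution maps of obstacle problems are studied in \cite{CW,RW}. Variational inequalities of the type of \eqref{vi} below are used in place of the Fokker-Planck equation in \cite{BU,SS}. The idea that the Fokker-Planck inequality gives strong compactness through the Kolmogorov-Riesz theorem is from \cite{LSTZ}. We replace the $L^1$ argument of that paper by a single time averaged test function, in the manner of \cite{AL}, which also handles the drift. The uniqueness argument is that of Lasry and Lions \cite{LL}. Our contribution is the inclusion above and the resulting proof of existence.

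\subsection{The model}
Let $\Omega\subset\mathbb R^d$ be the state space and $Q=(0,T)\times\Omega$. All the unknowns vanish on $\partial\Omega$. In the stationary game, players enter at rate $\rho$ and the system is
\[
(SOSMFG)\quad
\begin{cases}
\max(-\Delta u+u-f(m),u)=0,\\
-\Delta m+m\le\rho,\ \text{ with equality on }\{u<0\},\\
\int_{\{u=0\}}f(m)m=0.
\end{cases}
\]
In the time dependent game with continuous control, it is
\[
(COSMFG)\quad
\begin{cases}
\max(-\partial_tu-\Delta u+H(x,\nabla u)-f(m),u)=0,\\
\partial_tm-\Delta m-\operatorname{div}(mD_pH(x,\nabla u))\le0,\\
\qquad\text{with equality on }\{u<0\},\\
\int_{\{u=0\}}(f(m)-H(x,0))m=0,\\
m(0)=m_0,\quad u(T)=0.
\end{cases}
\]
The third system, $(OSMFG)$, has an exit cost $\psi(m)$ and no control. We recall it in Section \ref{sec:time}, where it is reduced to $(COSMFG)$.

We use the same notation for both systems. In the stationary case, $D=\Omega$ and
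\begin{gather*}
X=H^2(\Omega)\cap H^1_0(\Omega),\qquad V=H^1_0(\Omega),\qquad \|w\|_V^2=\int_\Omega w^2+|\nabla w|^2,\\
Av=-\Delta v+v,\qquad A'_u\phi=A\phi,\qquad \ell(v)=\int_\Omega\rho v.
\end{gather*}
In the time dependent case, $D=Q$ and
\begin{gather*}
X=\{v\in L^2((0,T),H^2(\Omega)\cap H^1_0(\Omega))\cap H^1((0,T),L^2(\Omega)):\ v(T)=0\},\\
V=L^\infty((0,T),L^2(\Omega))\cap L^2((0,T),H^1_0(\Omega)),\\
\|w\|_V^2=\operatorname*{ess\,sup}_t\int_\Omega w(t)^2+\int_Q|\nabla w|^2,\qquad \ell(v)=\int_\Omega m_0v(0),\\
Av=-\partial_tv-\Delta v+H(x,\nabla v),\qquad A'_u\phi=-\partial_t\phi-\Delta\phi+D_pH(x,\nabla u)\cdot\nabla\phi.
\end{gather*}
An integral without a domain is taken over $D$. Note that $A0$ is $0$ in the first case and $H(x,0)$ in the second.

\begin{Def}\label{def}
Let $g\in L^2(D)$. A pair $(u,m)\in X\times L^2(D)$ solves the problem with cost $g$ if
\begin{itemize}
\item[(i)] $\max(Au-g,u)=0$ almost everywhere;
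\item[(ii)] $m\ge0$, and $\int mA'_u\phi\le\ell(\phi)$ for all $\phi\in X$ with $\phi\ge0$;
\item[(iii)] $\int mA'_uu=\ell(u)$;
\item[(iv)] $\int_{\{u=0\}}(g-A0)m=0$.
\end{itemize}
It is a mixed solution if moreover $m\in V$ and $g=f(m)$.
\end{Def}

This is the notion of \cite{B}, with the conditions on $m$ in the weak form in which they are used there (Lemmas 1.1, 2.1 and 3.1 of that paper). Condition (ii) is the Fokker-Planck inequality with its data, and (iii) is the equality on $\{u<0\}$. Indeed, if $\phi\in X$ and $|\phi|\le C|u|$, then (iii) and (ii) applied to $-Cu\pm\phi$ give $\int mA'_u\phi=\ell(\phi)$. In particular the equation holds in $\mathcal D'(\{u<0\})$ when $u$ is continuous. Some weak form is unavoidable: $\{u<0\}$ need not be open, and $m(0)=m_0$ cannot hold as a trace when players leave at time $0$. We shall see that (i)--(iv) imply $m\in V$, so this requirement does not restrict the class in which uniqueness holds.

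\subsection{Assumptions}
We assume the following throughout.
\begin{itemize}
\item $\Omega$ is open and bounded, with a $C^2$ boundary.
\item $\rho$ and $m_0$ are nonnegative elements of $L^2(\Omega)$.
\item $H$ is measurable in $x$, and convex, differentiable and $L$-Lipschitz in $p$, with $H(\cdot,0)\in L^2(\Omega)$.
\item $f$ maps $V$ into $L^2(D)$, and is continuous for the norm of $L^2(D)$ on each bounded subset of $V$.
\item $\psi$ is continuous from $L^2(Q)$ into the space
\[
L^2((0,T),H^2(\Omega)\cap H^1_0(\Omega))\cap H^1((0,T),L^2(\Omega)).
\]
\end{itemize}
We call $f$ strictly monotone if $\int(f(m_1)-f(m_2))(m_1-m_2)>0$ for all distinct $m_1,m_2\in V$.

Every continuous map of $L^2(D)$ into itself is allowed as $f$. This is the assumption of \cite{B} in the stationary case, and the way it is read in \cite{LSTZ} in the time dependent case. By dominated convergence we may also take $f(m)(t)=F(m(t))$, with $F:L^2(\Omega)\to L^2(\Omega)$ continuous and bounded on bounded sets. The wording of \cite{B} asks only for the continuity of $F$, but existence is false in that generality. We show this in Section \ref{sec:rem}, which is not needed for the proofs of the theorems.

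\part{The stationary problem}
Apart from the proof of Lemma \ref{obs} and one use of Rellich's theorem, this part is written so as to apply word for word to the time dependent case.

\section{Preliminary results}
\subsection{The obstacle problem}
For $h\in L^2(D)$ we set
\[
\|h\|_*=\sup\Big\{\int hw:\ \|w\|_V\le1\Big\}\le C\|h\|_{L^2(D)}.
\]

\begin{Lemma}\label{obs}
For each $g\in L^2(D)$, the obstacle problem {\rm(i)} has a unique solution $u_g\in X$. There is a constant $R$ such that, for all $g,g'\in L^2(D)$ and all $v\in X$ with $v\le0$ and $Av\le g'$,
\[
\ell(v)\le\ell(u_g)+R\|g'-g\|_*.
\]
\end{Lemma}
\begin{proof}
The existence of a solution $u\in X$ is classical \cite{BS}. Let $w=(v-u)^+$. Where $w>0$ we have $u<0$, hence $Au=g$. Therefore
\begin{equation}\label{point}
(Av-Au)w\le(g'-g)w\quad\text{almost everywhere.}
\end{equation}
Integrating, we get $\|w\|_V\le\|g'-g\|_*$. If $v$ is a second solution and $g'=g$, this gives $v\le u$, and uniqueness follows by symmetry. Finally, since $\rho\ge0$, we have $\ell(v)-\ell(u)\le\ell(w)\le\|\rho\|_{L^2}\|w\|_V$.
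\end{proof}

\subsection{The total cost}
We define $\Phi(g)=\ell(u_g)$. Lemma \ref{obs} gives
\begin{equation}\label{sub}
\ell(v)\le\Phi(g)\quad\text{whenever } v\in X,\ v\le0,\ Av\le g,
\end{equation}
and also, taking $v=u_{g'}$,
\begin{equation}\label{lip}
|\Phi(g')-\Phi(g)|\le R\|g'-g\|_*.
\end{equation}
The superdifferential $\partial\Phi(g)$ is the convex set of all $m\in L^2(D)$ such that
\begin{equation}\label{super}
\Phi(g')\le\Phi(g)+\int m(g'-g)\quad\text{for all }g'\in L^2(D).
\end{equation}

\begin{Lemma}\label{ball}
For every $g\in L^2(D)$, the set $\partial\Phi(g)$ is nonempty and contained in the ball $B=\{m\in V:\|m\|_V\le R\}$.
\end{Lemma}
\begin{proof}
Let $\theta\in[0,1]$ and $v=\theta u_g+(1-\theta)u_{g'}\le0$. Since $A$ is convex, $Av\le\theta g+(1-\theta)g'$, so \eqref{sub} shows that $\Phi$ is concave. It is continuous on $L^2(D)$ by \eqref{lip}. By the Hahn-Banach theorem it has a supergradient at every point.

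If $m\in\partial\Phi(g)$, then for all $h\in L^2(D)$,
\[
\int mh\le\Phi(g)-\Phi(g-h)\le R\|h\|_*=\sup_{w\in B}\int wh.
\]
The set $B$ is convex, and it is closed in $L^2(D)$ by weak lower semicontinuity of the norms. As $m$ cannot be separated from $B$, it belongs to $B$.
\end{proof}

\section{Characterization of mixed solutions}
The next result is the heart of the proof.

\begin{Prop}\label{char}
A pair $(u,m)$ solves the problem with cost $g$ if and only if $u=u_g$ and $m\in\partial\Phi(g)$.
\end{Prop}
\begin{proof}
Condition (i) means that $u=u_g$. Assume this, and set $\lambda=g-Au\ge0$. We first rewrite the other conditions.

We have $\lambda=0$ on $\{u<0\}$. The derivatives of a Sobolev function vanish almost everywhere on its level sets, so $Au=A0$ on $\{u=0\}$. Thus (iv) reads $\int\lambda m=0$.

For $m\ge0$, conditions (ii) and (iii) together are equivalent to
\begin{equation}\label{vi}
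\int m(Av-Au)\ge\ell(v)-\ell(u)\quad\text{for all }v\in X,\ v\le0.
\end{equation}
Indeed, (ii) with $\phi=-v$ and (iii) give $\int mA'_u(v-u)\ge\ell(v-u)$, and $Av-Au\ge A'_u(v-u)$ by convexity. Conversely, apply \eqref{vi} to $u+\theta(v-u)$, divide by $\theta$ and let $\theta\downarrow0$. By dominated convergence we recover $\int mA'_u(v-u)\ge\ell(v-u)$. The choice $v=u-\phi$ gives (ii), and the choices $v=0$ and $v=2u$ give (iii).

It remains to show that $m\in\partial\Phi(g)$ if and only if $m\ge0$, $\int\lambda m=0$ and \eqref{vi} holds. Suppose that these three conditions hold, and take $v=u_{g'}$ in \eqref{vi}. Then
\[
\Phi(g')-\Phi(g)\le\int m(Au_{g'}-Au)\le\int m(g'-g+\lambda)=\int m(g'-g).
\]
Suppose now that $m\in\partial\Phi(g)$. By \eqref{sub} and \eqref{super},
\[
\ell(v)-\ell(u)\le\int m(g'-g)\quad\text{whenever }v\le0\text{ and }Av\le g'.
\]
We make three choices.
\begin{itemize}
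\item Taking $v=u$ and $g'=g+h$, with any $h\ge0$, gives $m\ge0$.
\item Taking $v=u$ and $g'=Au$ gives $\int\lambda m\le0$, hence $\int\lambda m=0$.
\item Taking any $v\le0$ and $g'=Av$ then gives \eqref{vi}.\qedhere
\end{itemize}
\end{proof}

\section{Existence and uniqueness of mixed solutions}
We use Kakutani's theorem in the following form \cite[Corollary 17.55]{AB}. Let $K$ be a nonempty compact convex subset of a Banach space. If a map $\Gamma$ from $K$ to the nonempty convex subsets of $K$ has a closed graph, then $m\in\Gamma(m)$ for some $m\in K$.

\begin{Theorem}\label{ex}
The system $(SOSMFG)$ has a mixed solution.
\end{Theorem}
\begin{proof}
By Lemma \ref{ball} and Rellich's theorem, the set
\[
\mathcal S=\bigcup_{g\in L^2(D)}\partial\Phi(g)
\]
is relatively compact in $L^2(D)$. Its closed convex hull $K$ is therefore compact. Since $K\subset B$, the map $f$ is continuous on $K$. For $m\in K$, the set $\Gamma(m)=\partial\Phi(f(m))$ is a nonempty convex subset of $K$. The graph of $\Gamma$ consists of the pairs $(m,\mu)\in K\times K$ such that
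\[
\Phi(g')\le\Phi(f(m))+\int\mu\,(g'-f(m))\quad\text{for all }g'\in L^2(D).
\]
It is closed because $\Phi$ and $f$ are continuous. Hence there is $m\in K$ with $m\in\partial\Phi(f(m))$. By Proposition \ref{char}, $(u_{f(m)},m)$ is a mixed solution.
\end{proof}

\begin{Theorem}\label{un}
If $f$ is strictly monotone, this mixed solution is unique.
\end{Theorem}
\begin{proof}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be mixed solutions. By Proposition \ref{char},
\[
\int m_2(f(m_2)-f(m_1))\le\Phi(f(m_2))-\Phi(f(m_1))\le\int m_1(f(m_2)-f(m_1)).
\]
Strict monotonicity gives $m_1=m_2$, and Lemma \ref{obs} then gives $u_1=u_2$.
\end{proof}

\part{The time dependent problem}
Two facts remain to be checked: Lemma \ref{obs}, and the relative compactness of $\mathcal S$. We include the continuous control from the start. In this part, $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\section{Preliminary results}
\subsection{The time dependent obstacle problem}
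We use the classical fact that, when $H=0$, problem (i) has a unique solution in $X$ for each $g\in L^2(Q)$. It follows from \cite[Th\'eor\`eme 3.6]{Br} and the elliptic regularity of \cite{BS}.

\begin{Lemma}\label{obst}
Lemma \ref{obs} holds in the time dependent case.
\end{Lemma}
\begin{proof}
This is the usual energy estimate. Let $\kappa=L^2$. Suppose that $w(T)=0$ and that, for almost every $t$,
\[
-\frac12\frac{d}{dt}\|w\|^2+\|\nabla w\|^2\le L\|q\|\,\|w\|+\int_\Omega hw.
\]
We use $2L\|q\|\,\|w\|\le\|q\|^2+\kappa\|w\|^2$, multiply by $2e^{\kappa t}$ and integrate over $(\tau,T)$. This gives
\begin{equation}\label{energy}
e^{\kappa\tau}\|w(\tau)\|^2+2\int_\tau^Te^{\kappa t}\|\nabla w\|^2\le\int_\tau^Te^{\kappa t}\|q\|^2+2\int_\tau^T\!\!\int_\Omega e^{\kappa t}hw.
\end{equation}

For $y\in L^2((0,T),H^1_0(\Omega))$, let $Jy\in X$ solve the obstacle problem without Hamiltonian and with cost $g-H(x,\nabla y)$. Let $w=Jy_1-Jy_2$ and $q=\nabla(y_1-y_2)$. Applying \eqref{point} to $w^+$ and to $w^-$, we get $(-\partial_tw-\Delta w)w\le L|q||w|$. So \eqref{energy} holds with $h=0$, and $J$ is a contraction for the norm $(\int_0^Te^{\kappa t}\|\nabla y\|^2)^{1/2}$. Its fixed point solves (i).

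Now let $u$ be any solution of (i), let $v\le0$ satisfy $Av\le g'$, and set $w=(v-u)^+$. By \eqref{point}, inequality \eqref{energy} holds with $q=\nabla w$ and $h=g'-g$. The function $e^{\kappa t}\mathbf 1_{t>\tau}w$ has norm at most $e^{\kappa T}\|w\|_V$ in $V$. Hence, for every $\tau$,
\[
\|w(\tau)\|^2+\int_\tau^T\|\nabla w\|^2\le2e^{\kappa T}\|g'-g\|_*\|w\|_V.
\]
Thus $\|w\|_V\le4e^{\kappa T}\|g'-g\|_*$. Uniqueness follows by taking $g'=g$, and the estimate follows from $\ell(v)-\ell(u)\le\ell(w)\le\|m_0\|\,\|w\|_V$.
\end{proof}

Consequently, Lemma \ref{ball} and Proposition \ref{char} hold in the time dependent case as well.

\subsection{Compactness of the supergradients}
\begin{Lemma}\label{comp}
The set $\mathcal S=\bigcup_g\partial\Phi(g)$ is relatively compact in $L^2(Q)$.
\end{Lemma}
\begin{proof}
Let $m\in\partial\Phi(g)$, extended by $0$ outside $Q$. We know that $m\ge0$ and $\|m\|_V\le R$. For $\phi\in X$ with $\phi\ge0$, take $v=u_g-\phi$ in \eqref{vi}. This gives
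\begin{equation}\label{dt}
-\int m\,\partial_t\phi\le\ell(\phi)-\int\nabla m\cdot\nabla\phi+L\int m|\nabla\phi|\le C\|\phi\|_V,
\end{equation}
where $C=\|m_0\|+R(1+L\sqrt T)$. For $h>0$, set $m_h(t)=m(t+h)$ and
\[
\phi(t)=\frac1h\int_t^{t+h}m(s)\,ds.
\]
Then $\phi\ge0$, $\phi(T)=0$, $\|\phi\|_V\le R$ and $\partial_t\phi=(m_h-m)/h$. The functions $(1-\epsilon\Delta)^{-1}\phi$, with Dirichlet conditions, are nonnegative elements of $X$ of norm at most $R$ in $V$. Inserting them in \eqref{dt} and letting $\epsilon\to0$, we get $\int_Qm(m-m_h)\le CRh$. Since $\int_Qm_h^2\le\int_Qm^2$, it follows that
\[
\int_Q(m-m_h)^2\le2\int_Qm(m-m_h)\le2CRh.
\]
The times $t\in(-h,0)$ contribute at most $R^2h$, so
\[
\|m_h-m\|^2_{L^2(\mathbb R^{1+d})}\le(2CR+R^2)h.
\]
A translation by $y$ in space changes $m$ by at most $R|y|$ in $L^2(\mathbb R^{1+d})$, because of the bound on $\nabla m$. These estimates are uniform on $\mathcal S$, and we conclude by the Kolmogorov-Riesz theorem.
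\end{proof}

\section{Existence and uniqueness of mixed solutions}\label{sec:time}
\begin{Theorem}\label{cos}
The system $(COSMFG)$ has a mixed solution. It is unique if $f$ is strictly monotone.
\end{Theorem}
\begin{proof}
The proofs of Theorems \ref{ex} and \ref{un} apply unchanged, with Lemma \ref{obst} in place of Lemma \ref{obs} and Lemma \ref{comp} in place of Rellich's theorem.
\end{proof}

We finally consider an exit cost which depends on the density. With $\tilde f(m)=f(m)+(\partial_t+\Delta)\psi(m)$, the system is
\[
(OSMFG)\quad
\begin{cases}
\max(-\partial_tu-\Delta u-f(m),u-\psi(m))=0,\\
\partial_tm-\Delta m\le0,\ \text{ with equality on }\{u<\psi(m)\},\\
\int_{\{u=\psi(m)\}}\tilde f(m)m=0,\\
m(0)=m_0,\quad u(T)=\psi(m)(T).
\end{cases}
\]
As observed in \cite{B}, these lines say exactly that $(u-\psi(m),m)$ satisfies $(COSMFG)$ with $H=0$ and coupling $\tilde f$. Mixed solutions are understood accordingly.

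\begin{Theorem}
The system $(OSMFG)$ has a mixed solution. It is unique if $\tilde f$ is strictly monotone.
\end{Theorem}
\begin{proof}
The map $m\mapsto(\partial_t+\Delta)\psi(m)$ is continuous from $L^2(Q)$ into itself. So $\tilde f$ satisfies the assumption made on $f$, and Theorem \ref{cos} applies.
\end{proof}

\section{Remarks on the assumptions}\label{sec:rem}
\subsection{Assumption on the differentiability of $H$}
Differentiability was used only to pass between (ii)--(iii) and \eqref{vi}. Without it, Theorem \ref{cos} remains true if $D_pH(x,\nabla u)$ is read as some measurable selection $b$ of $\partial_pH(x,\nabla u)$.

Indeed, for any such $b$, conditions (ii)--(iii) imply \eqref{vi} by convexity. For the converse we follow \cite{SS}. Differentiating \eqref{vi} as before, we find for each $v\le0$ a selection $b$ such that
\[
\int m\,(-\partial_t-\Delta+b\cdot\nabla)(v-u)-\ell(v-u)\ge0.
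\]
It suffices to choose $b$ measurably so that $b\cdot\nabla(v-u)$ is maximal at almost every point. The left hand side is affine in $v$, and affine and weak-$*$ continuous in $b$. The selections form a convex weak-$*$ compact subset of $L^\infty$. By the minimax theorem \cite{F}, one $b$ works for all $v$, which gives (ii)--(iii).

\subsection{Assumption on the continuity of $f$}
We now show that, in the time dependent case, continuity at each fixed time is not enough.

\begin{Prop}
There are $\Omega$, $T$, $m_0$ and a continuous map $F$ of $L^2(\Omega)$ into itself such that, for $H=0$, $\psi=0$ and $f(m)(t)=F(m(t))$, there is no mixed solution.
\end{Prop}
\begin{proof}
Let $\Omega$ be the union of three intervals with disjoint closures, each identified with $(0,\pi)$. We write $z=(z^1,z^2,z^3)$ for $z\in L^2(\Omega)$. Take $T=3$ and $m_0=\sin x$ on each interval.

Let $w_\xi=\frac12(1+\cos\xi x)\sin x$. As $\xi\to\infty$, we have $\int_0^\pi w_\xi\cos\xi x\to\frac12$ and $\|e^{t\Delta}w_\xi-w_\xi\|\le t\|w_\xi''\|=O(t\xi^2)$. So we can fix $N\ge1$ such that
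\[
\int_0^\pi(e^{t\Delta}w_\xi)\cos\xi x\,dx\ge\frac25\quad\text{for }\xi\ge N,\ t\le\xi^{-3}.
\]
Set
\[
\gamma(z^1)=\sup_{\xi\ge N}100\,\xi^3\Big(\int_0^\pi z^1\cos\xi x\,dx-\frac1{50}\Big)^+.
\]
By the Riemann-Lebesgue lemma, only a bounded range of $\xi$ contributes near any given $z^1$, so $\gamma$ is continuous. Let $Pz^i=\frac2\pi\int_0^\pi z^i\sin x\,dx$ and $\vartheta=-\log\max(Pz^3,e^{-3})$. Let $s$ be the projection of $e^\vartheta Pz^2$ on $[0,1]$, and $\xi=N/s$. We define the continuous map
\[
F(z)=\Big(\vartheta-\xi^{-3}\cos\xi x,\ \ (\gamma(z^1)+1-\vartheta)\,e^\vartheta\tfrac2\pi\sin x,\ \ -1\Big),
\]
where the term $\xi^{-3}\cos\xi x$ is $0$ if $s=0$.

Suppose that $(u,m)$ is a mixed solution, with cost $g$. Call $\mu$ admissible if it satisfies (ii). For such a $\mu$,
\[
\int g\mu\ge\int\mu\,Au\ge\ell(u)=\int gm.
\]
So, on each interval, $m^i$ has the least cost among admissible densities. These lie below $e^{-t}\sin x$, by the maximum principle. They include $\mathbf 1_{t<\tau}e^{t\Delta}w$ whenever $0\le w\le\sin x$. In particular $m^3=e^{-t}\sin x$, so $\vartheta=t$ along the solution.

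Testing (ii) with functions $\eta(t)e^t\sin x$ shows that $e^tPm^2(t)$ is nonincreasing with values in $[0,1]$. Thus $s(t)=\nu((t,3])$ for a probability measure $\nu$ on $[0,3]$. The cost of $m^2$ is $\int G\,d\nu$, where
\[
G(\tau)=\int_0^\tau\gamma(m^1(t))\,dt+\tau-\frac{\tau^2}2
\]
is the cost of $\mathbf 1_{t<\tau}e^{-t}\sin x$. Hence $\nu$ is carried by the minimizers of $G$. Since $G>G(0)=0$ on $(0,2)$, the function $s$ is equal to a constant $s_0$ on $(0,2)$.

If $s_0=0$, then $g^1=t>0$ and $m^1=0$. So $G$ is minimal only at $\tau=3$, and $s_0=1$, a contradiction.

If $s_0>0$, let $\xi=N/s_0$ and $\delta=\xi^{-3}$. Then $g^1=t-\delta\cos\xi x$ for $t<2$, and $g^1\ge0$ for $t\ge\delta$. The density $\mathbf 1_{t<\delta/5}\,e^{t\Delta}w_\xi$ has mass at most $2$, so its cost is at most $\delta^2/25-2\delta^2/25$. Comparing it with $m^1$ gives
\[
\int_0^\delta\!\!\int_0^\pi m^1\cos\xi x\,dx\,dt\ge\frac{\delta}{25},\qquad\text{hence}\qquad\int_0^\delta\gamma(m^1(t))\,dt\ge2.
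\]
Then $G>0$ on $(0,3]$, so $s_0=0$, again a contradiction.
\end{proof}

\end{document}
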